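\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\co}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inner bi-Lipschitz triviality does not imply equimultiplicity]
{Inner bi-Lipschitz triviality\\ does not imply equimultiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that, in every dimension $n\ge 2$, the multiplicity can jump
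  in a flat family of normal isolated complex singularities which is
  bi-Lipschitz trivial for the inner metric. Such a family is
  therefore not Whitney equisingular. Our main example is a family of
  metrically conical Gorenstein surface germs $X_t$ whose multiplicity
  is $12$ for $t\ne0$ and $48$ for $t=0$.
\end{abstract}

\maketitle

\section{Introduction}

A complex analytic germ $(X,0)\subset(\C^m,0)$ has two natural
distance functions. The \emph{outer} distance between two points is
measured in $\C^m$, and the \emph{inner} distance is the infimum of
the lengths of paths joining them in $X$. Up to bi-Lipschitz
equivalence neither depends on the embedding. Each of them gives a
notion of equisingularity for families of germs, and one would like to
know where these notions stand among the classical ones: topological
triviality, equimultiplicity, the Whitney conditions and Zariski
equisingularity.

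For curves the inner metric only counts branches, and Henry found a
topologically trivial family of space curves which is not Whitney
equisingular (see \cite{BG}). For normal surfaces the inner metric is
much finer than the topology. Birbrair, Fernandes and Neumann
\cite{BFN} showed that it distinguishes the members of the
Brian\c con--Speder family \cite{BS}, the standard example of a
topologically trivial family which violates the Whitney
conditions. Birbrair, Neumann and Pichon \cite{BNP} then classified
normal surface germs up to inner bi-Lipschitz equivalence. Nagy and
N\'emethi \cite{NN} have recently given another family of
Brian\c con--Speder type, in which the maximal ideal cycle jumps and
the inner rates jump with it.

For the outer metric, Neumann and Pichon \cite{NP} proved that the
bi-Lipschitz type of a normal surface germ determines its multiplicity
(see also \cite{FFS}), and that constancy of this type implies Zariski
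equisingularity. They observed that the inner metric does not suffice
for the last statement, because of the family $z^3+tx^4z+x^6+y^6=0$;
but that family does satisfy the Whitney conditions. In dimension at
least three there are pairs of bi-Lipschitz equivalent germs of
different multiplicities \cite{BFSV}, but these are not produced as
members of a trivial family. It is thus natural to ask whether inner
bi-Lipschitz triviality of a family of normal isolated singularities
implies the Whitney conditions, or at least the equimultiplicity which
follows from them by Hironaka's theorem \cite{H}.

We show here that the answer is no in every dimension. Our main result
(Theorem \ref{th:surfaces}) is that there is a flat family of normal
Gorenstein surface singularities $X_t$ which is bi-Lipschitz trivial
for the inner metric and has
$$\mult X_t=12\quad(t\ne0),\qquad \mult X_0=48\,.$$
Theorem \ref{th:higher} gives inner bi-Lipschitz trivial families of
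normal isolated singularities with jumping multiplicity in each
dimension $n\ge3$.

Each of our surfaces is resolved by a single smooth curve $E_t$. The
maximal ideal vanishes to order one along $E_t$ for $t\neq0$ and to
order two along $E_0$. If $u$ is a local equation of this curve, the
distance to the singular point is comparable to $|u|(|t|+|u|)$, and
the change of order can be absorbed by a radial stretch. The
difficulty is to keep $X_0$ normal, since every function on its
resolution must then extend to the nearby fibers. We arrange for two
obstructions to cancel: one prevents functions of order one from
existing at $t=0$, and the other prevents certain functions of order
two from extending to $t\ne0$ with the same order.

No such example exists among isolated hypersurface singularities,
since $\mu$-constant families of these are equimultiple by the theorem
of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. We do not settle
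the case of complete intersections, nor the corresponding question for
the outer metric in arbitrary dimension.

\section{Metrically conical families}

By a \emph{family} we mean a flat map of analytic germs
$t\co(\cX,0)\to(\C,0)$ together with a section. We write $D$ for a
small disk about $0\in\C$, and embed $\cX$ in $\C^m\times D$ so that
the section is $T=\{0\}\times D$. The germ of the fiber over $t$ at
its point of $T$ is denoted by $X_t$.

\begin{definition}
  The family is \emph{inner bi-Lipschitz trivial} if there is a germ
  of homeomorphism $X_0\times D\to\cX$ over $D$ which takes
  $\{0\}\times D$ to $T$ and is bi-Lipschitz for the inner metrics. It
  is \emph{metrically conical} if the same holds with $X_0$ replaced
  by the metric cone over a compact Riemannian manifold.
\end{definition}

A bi-Lipschitz map changes the length of every path by a bounded
factor, so such a homeomorphism is also bi-Lipschitz for the inner
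metric of each fiber. In particular, a metrically conical family is
inner bi-Lipschitz trivial.

For nonnegative functions or quadratic forms we write $A\lesssim B$ if
$A\le CB$ for some constant $C$, and $A\approx B$ if $A\lesssim
B\lesssim A$. We often use the following observation: if $\alpha,
\beta,\beta'$ are vector-valued $1$-forms with
$|\beta-\beta'|\lesssim|\alpha|$, then
$|\alpha|^2+|\beta|^2\approx|\alpha|^2+|\beta'|^2$.

\begin{remark}\label{rem:lengths}
  Suppose $\cX\setminus T$ is smooth, and let $\Psi$ be a
  homeomorphism over $D$ from $\cX$ to the product of a cone with $D$,
  taking $T$ to the vertex times $D$. Suppose that off $T$ the map
  $\Psi$ is locally bi-Lipschitz, and that it carries one Riemannian
  metric to the other up to $\approx$ almost everywhere. Then $\Psi$
  is bi-Lipschitz. Indeed, it distorts the lengths of paths avoiding
  $T$ by a bounded factor. In either space, a path which meets $T$ can
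  be replaced, without increasing its length, by one which runs
  straight along $T$ between its first and last visits.
\end{remark}

In the rest of this section $\cX$ is a family of surfaces with a
simultaneous resolution $\pi\co\cY\to\cX$ of the following kind: $\cY$
is smooth over $D$, the set $\cE=\pi^{-1}(T)$ is a smooth family of
compact connected curves $E_t$, and $\pi$ is an isomorphism off
$\cE$. All estimates are made near $E_0$. If $f_1,\dots,f_m$ generate
the ideal of $T$, the inner metric is given on $\cY\setminus\cE$ by
$$g=|dt|^2+|df_1|^2+\dots+|df_m|^2.$$
Up to $\approx$ this form does not depend on the generators. We call
local coordinates $(u,z,t)$ on $\cY$ \emph{adapted} if $\cE=\{u=0\}$,
and we compare $g$ with
\begin{equation}\label{eq:model}
  h=|dt|^2+(|t|+|u|)^2\bigl(|du|^2+|u|^2|dz|^2\bigr).
\end{equation}
For any other adapted coordinates $(u',z',t)$, even merely smooth
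ones, we have $|u'|\approx|u|$ and
$|du'|\lesssim|du|+|u||dz|+|u||dt|$. So $h$ is well defined up to
$\approx$.

\begin{proposition}\label{prop:cone}
  Let $\Theta$ be a locally bi-Lipschitz homeomorphism of
  $\cY\setminus\cE$ over $D$ which changes the distance to $\cE$ by a
  bounded factor. If $\Theta^*h\approx g$, then the family $\cX$ is
  metrically conical.
\end{proposition}
\begin{proof}
  Let $\nu$ be the normal bundle of $E_0$ in its fiber, with a
  Hermitian metric. By Ehresmann's theorem and the tubular
  neighborhood theorem we may identify $\cY$ smoothly over $D$, near
  $E_0$, with $\nu\times D$, so that $\cE$ is the zero section times
  $D$. We use unitary fiber coordinates $u$. Collapsing the zero
  section of $\nu$ gives the cone over the unit circle bundle, whose
  metric is $\approx|du|^2+|u|^2|dz|^2$. Let
  $$\Psi(u,z,t)=(w,z,t),\qquad w=(|t|+|u|)\,u\,.$$
  This is a globally defined homeomorphism, locally bi-Lipschitz off
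  the zero section. We have
  $$dw=\bigl((|t|+|u|)\,du+u\,d|u|\bigr)+u\,d|t|\,.$$
  The norm of the first term lies between $(|t|+|u|)|du|$ and twice
  this, and the second term is $O(|dt|)$. Hence
  $|dt|^2+|dw|^2+|w|^2|dz|^2\approx h$. The map $\Psi\circ\Theta$
  extends across $T$, and Remark \ref{rem:lengths} applies to it.
\end{proof}

The map $\Theta$ will be needed near folds, where $g$ degenerates in
the $z$-direction. For a single surface, folds are treated in
\cite{BFN2} and by the polar wedges of \cite{BNP}. We need an
elementary version with a parameter.

\begin{lemma}\label{le:fold}
  Let $U\subset\C^*\times\C$ be a bounded region with coordinates
  $(a,t)$, and let $W=U\times\{|y|\le r\}$. Let $\kappa$ be a bounded
  positive continuous function on $U$, and $e\co U\to(0,1]$ a
  Lipschitz function. Then there is a locally bi-Lipschitz
  homeomorphism $\Theta$ of $W$ over $U$, equal to the identity where
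  $|y|=r$ or $e=1$, such that
  \begin{multline*}
    \Theta^*\Bigl(|dt|^2+\kappa^2\bigl(|da|^2+|a|^2|dy|^2\bigr)\Bigr)\\
    \approx|dt|^2+\kappa^2\bigl(|da|^2+|a|^2(|y|+e)^2|dy|^2\bigr).
  \end{multline*}
\end{lemma}
\begin{proof}
  Put $\lambda=\max(e,|y|/r)\approx|y|+e$, and let $\Theta$ replace
  $y$ by $\lambda y$. For fixed $(a,t)$ this is a radial homeomorphism
  of the disk, and the singular values of its derivative lie between
  $\lambda$ and $2\lambda$. The derivatives of $\lambda y$ with
  respect to $a$ and $t$ are bounded. Their contribution to
  $\kappa|a||d(\lambda y)|$ is therefore $O(\kappa|da|+|dt|)$, which
  gives the estimate.
\end{proof}

\section{Jumping multiplicity in normal surface singularities}

We begin with the exceptional curves. Cohomology groups on a family
over $D$ will always be taken on its germ along the central curve, so
they are modules over $\C\{t\}$. For coherent sheaves they vanish in
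degrees $\ge2$.

\begin{lemma}\label{le:curves}
  There are a smooth family $\cE\to D$ of compact connected curves
  $E_t$ and a map $x\co\cE\to\PP^1$, of degree $6$ on each $E_t$, with
  the following properties. Write $\cL=x^*\cO(1)$ and $L=\cL|_{E_0}$,
  and let $s_0,s_1$ be the pullbacks of a basis of
  $H^0(\PP^1,\cO(1))$.
  \begin{enumerate}
  \item Every ramification point $p$ of $x|_{E_0}$ is simple. If
    $s_0(p)\ne0$, there is $\tau\in H^0(L^2)$ such that $\tau/s_0^2$
    has nonzero derivative at $p$.
  \item $H^0(\cL)=\C\{t\}s_0\oplus\C\{t\}s_1$, the module $H^1(\cL)$
    is torsion free, and $H^1(\cL^j)=0$ for $j\ge3$.
  \item There is $\xi\in H^1(\cL)$ such that multiplication by $\xi$
    maps $H^0(\cL)$ onto $H^1(\cL^2)$, with kernel $tH^0(\cL)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take a double cover $C_2\to\PP^1$ of genus $1$ and a simply branched
  triple cover $C_3\to\PP^1$ of genus $2$, whose sets of $4$ and $8$
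  branch points are disjoint. On both curves the pullback of $\cO(1)$
  has exactly two independent sections, by Riemann--Roch. So the
  direct images of their structure sheaves are $\cO\oplus\cO(-2)$ and
  $\cO\oplus\cO(-2)^{\oplus2}$. The fiber product
  $x\co E_0=C_2\times_{\PP^1}C_3\to\PP^1$ is a smooth curve with
  \begin{equation}\label{eq:splitting}
    x_*\cO_{E_0}=\cO\oplus\cO(-2)^{\oplus3}\oplus\cO(-4)^{\oplus2}.
  \end{equation}
  Hence $E_0$ is connected of genus $9$, and
  \begin{equation}\label{eq:numbers}
    h^0(L)=2,\qquad h^1(L^2)=2,\qquad h^1(L^j)=0\quad(j\ge3).
  \end{equation}
  The map $x$ has $12$ ramification points coming from $C_2$ and $16$
  coming from $C_3$, all simple. At a point of the first kind
  $E_0\to C_2$ is unramified and $E_0\to C_3$ is ramified; at a point
  of the second kind the opposite holds. The pullback of $\cO(2)$ is
  very ample on both $C_2$ and $C_3$, and this proves (1).

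  The bundle $K_{E_0}\otimes L^{-2}$ has degree $4$ and two
  independent sections. Choose a ramification point $p_1$ of the first
  kind which is not one of its base points. The section vanishing at
  $p_1$ has at most four zeros, so we can choose a ramification point
  $p_2$ of the second kind where it does not vanish. By Serre duality
  \begin{equation}\label{eq:twopoints}
    H^1\bigl(L^2(p_1+p_2)\bigr)=0.
  \end{equation}

  We obtain $\cE$ by a Schiffer variation which moves these two
  ramification points. We may assume $s_0(p_i)\neq0$, and we regard
  $x$ as the function $s_1/s_0$. Choose a coordinate $\zeta$ centered
  at $p_i$ with $x=x(p_i)+\zeta^2$. Remove a small disk about $p_i$
  from each fiber of $E_0\times D$, and glue in a disk with coordinate
  $z$ by the rule $\zeta=z\sqrt{1+t/z^2}$ on an annulus. The map $x$
  extends over the new disk as $x(p_i)+z^2+t$. This defines $\cE$ and
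  $\cL$.

  For each $j$ we have the exact sequence
  \begin{equation}\label{eq:bockstein}
    H^0(\cL^j)\to H^0(L^j)\xrightarrow{\ \partial\ }H^1(\cL^j)
    \xrightarrow{\ t\ }H^1(\cL^j)\to H^1(L^j)\to0.
  \end{equation}
  Since $s_0,s_1$ span $H^0(L)$, assertion (2) follows from
  \eqref{eq:numbers} and Nakayama's lemma.

  Now take $j=2$. Write a section $\tau\in H^0(L^2)$ near $p_i$ as
  $\tau_i(\zeta)s_0^2$. Extend it independently of $t$ outside the
  disks, and as $\tau_i(z)s_0^2$ on the new disks. On the annuli
  $$\tau_i(\zeta)-\tau_i(z)=t\,\frac{\tau_i'(z)}{2z}+O(t^2).$$
  So the image of $\partial\tau$ in $H^1(L^2)$ is, up to sign, the
  class of the principal parts $\tau_i'(0)s_0^2/2z$ at $p_1$ and
  $p_2$. Sections pulled back from $C_2$ and $C_3$ show that
  $(\tau_1'(0),\tau_2'(0))$ takes all values in $\C^2$, and by
  \eqref{eq:twopoints} the corresponding classes span
  $H^1(L^2)$. Thus
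  $H^1(\cL^2)=\operatorname{im}\partial+tH^1(\cL^2)$. By Nakayama's
  lemma $\partial$ is onto. Hence $t$ annihilates $H^1(\cL^2)$, and
  $H^1(\cL^2)=H^1(L^2)$.

  Finally, by \eqref{eq:splitting} the space $H^1(L)$ contains
  $H^1(\PP^1,\cO(-3))^{\oplus2}$, while
  $H^1(L^2)=H^1(\PP^1,\cO(-2))^{\oplus2}$. The pairing
  $$H^0(\PP^1,\cO(1))\times H^1(\PP^1,\cO(-3))\to H^1(\PP^1,\cO(-2))$$
  is perfect. So if the two components of $\xi_0\in H^1(L)$ form a
  basis of $H^1(\PP^1,\cO(-3))$, multiplication by $\xi_0$ is an
  isomorphism $H^0(L)\to H^1(L^2)$. By \eqref{eq:bockstein} we can
  lift $\xi_0$ to $\xi\in H^1(\cL)$, and this proves (3).
\end{proof}

Suppose $\cE$ is a divisor in a manifold $\cY$, with ideal sheaf $I$,
and $I/I^2=\cL$. The image in $H^0(\cL^j)$ of a function $f\in
H^0(I^j)$ will be called its \emph{term of order $j$}. We use the same
language on the fibers.

\begin{theorem}\label{th:jump}
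  There is a family $\cX$ of normal surface singularities with a
  simultaneous resolution $\pi\co\cY\to\cX$ whose exceptional divisor
  is $\cE$, with $I/I^2=\cL$, and such that the ideal
  $\p\subset\cO_{\cX,0}$ of $T$ has the following properties.
  \begin{enumerate}
  \item[(a)] The terms of order one of elements of $\p$ are exactly
    the elements of $tH^0(\cL)$.
  \item[(b)] Every element of $H^0(\cL^2)$ is the term of order two of
    an element of $\p$ which vanishes twice along $\cE$.
  \item[(c)] Every $\tau\in H^0(L^2)$ is the term of order two of the
    restriction of an element of $\p$ to the fiber $Y_0$.
  \end{enumerate}
  In particular $\p\cO_\cY=(tu,u^2)$ in adapted coordinates.
\end{theorem}
\begin{proof}
  Represent $\xi$ by a \v Cech cocycle $(\xi_{\alpha\beta})$ on
  $\cE$. It defines an affine line bundle over $\cE$, with
  $\cL$-valued fiber coordinates $w_\alpha$ related by
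  $w_\beta=w_\alpha+\xi_{\alpha\beta}$. Add the section at infinity,
  identify it with $\cE$, and let $\cY$ be a neighborhood of it. A
  local section $s$ of $\cL$ gives a function $s/w_\alpha$ vanishing
  on $\cE$, and this identifies $\cL$ with $I/I^2$. Since
  $$\frac{s}{w_\alpha}-\frac{s}{w_\beta}
  =\frac{s\,\xi_{\alpha\beta}}{w_\alpha w_\beta}\,,$$
  the connecting map $H^0(\cL)\to H^1(\cL^2)$ of the extension
  $0\to\cL^2\to I/I^3\to\cL\to0$ is multiplication by $\pm\xi$.

  We use the relative form of Grauert's contraction theorem
  (Knorr--Schneider \cite{KS}, Riemenschneider \cite{R1}): as the
  conormal bundle $\cL$ is ample on the fibers of $\cE$, after
  shrinking $\cY$ there is a proper map $\pi\co\cY\to\cX$ over $D$,
  with $\pi_*\cO_\cY=\cO_\cX$, which contracts each $E_t$ to a point
  and is an isomorphism elsewhere. Then $\cX$ is flat over $D$, the
  set $T=\pi(\cE)$ is a section, and $\p=H^0(I)$. As in \cite{R2}, the
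  question is whether all functions on $Y_0$ extend to $\cY$.

  The sheaf $I$ is $\pi$-ample, so $H^1(I^j)=0$ for large $j$. By
  Lemma \ref{le:curves}(2) and descending induction,
  $H^1(I^3)=0$. This gives (b), and it gives $H^1(I^2)=H^1(\cL^2)$. We
  therefore have an exact sequence
  $$H^0(I)\to H^0(\cL)\xrightarrow{\ \pm\xi\ }H^1(\cL^2)
  \to H^1(I)\to H^1(\cL).$$
  Lemma \ref{le:curves}(3) now gives (a), and shows that $H^1(I)$
  embeds in the torsion free module $H^1(\cL)$.

  Let $I_0$ be the ideal sheaf of $E_0$ in $Y_0$. Since multiplication
  by $t$ is injective on $H^1(I)$, the restriction map $H^0(I)\to
  H^0(I_0)$ is onto. So $\cO_{\cX,0}/(t)$ is the ring of all germs of
  holomorphic functions on $Y_0$ along $E_0$, and $X_0$ is normal. It
  follows that $\cX$ is Cohen--Macaulay. Its fibers are
  Cohen--Macaulay surfaces with isolated singularities, so they are
  all normal. Also $H^1(I_0^3)=0$, as this group is a quotient of
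  $H^1(I^3)$. Hence each $\tau\in H^0(L^2)$ lifts to $H^0(I_0^2)$ and
  then extends to an element of $\p$, proving (c).

  By (a) we have $\p\cO_\cY\subset(tu,u^2)$. Since $s_0,s_1$ have no
  common zero, (b) shows that $\p\cO_\cY$ contains $u^2$, and then (a)
  shows that it contains $tu$.
\end{proof}

To make the surfaces Gorenstein we pass to a double cover, using the
standard ring structure on the sum of a ring and its canonical module.

\begin{proposition}\label{prop:gorenstein}
  There is a family $\cX'$ of normal Gorenstein surface singularities
  with a simultaneous resolution $\cY'$ such that:
  \begin{enumerate}
  \item $\cY'$ is a double cover of $\cY$, branched along a nonempty
    smooth surface which meets $E_0$ transversally and avoids the
    ramification points of $x|_{E_0}$;
  \item the ideal of the section of $\cX'$ is generated by $\p$ and by
    functions which are odd under the covering involution and vanish
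    to order $\ge3$ along the inverse image $\cE'$ of $\cE$;
  \item $\mult X'_t=12$ for $t\ne0$, and $\mult X'_0=48$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\omega$ be the canonical module of the Cohen--Macaulay germ
  $\cX$. Its elements are the holomorphic $3$-forms on $\cX\setminus
  T=\cY\setminus\cE$. Since $\omega/\pi_*K_\cY$ is annihilated by a
  power of $\p$, their poles along $\cE$ have bounded order. Put
  $B=K_\cY^{-1}\otimes I^j$ with $j$ large. Then $H^0(B^{-1})=\omega$,
  and all these sections of $B^{-1}$ vanish to order $\ge3$ along
  $\cE$. Moreover $B^2$ is generated by its sections and has positive
  degree on $E_0$. Choose $q\in H^0(B^2)$ whose restriction to $E_0$
  has only simple zeros, none of them at a ramification point of $x$.

  Let $\cY'=\Spec(\cO_\cY\oplus B^{-1})$ be the double cover defined
  by $q$, and let $\cX'=\Spec(\cO_\cX\oplus\omega)$, with the induced
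  multiplication. Near the central curve, $\cY'$ and $\cE'$ are smooth
  over $D$, the curves $E'_t$ are connected, and $\cY'\to\cX'$
  contracts exactly these curves. The product of two elements of
  $\omega$ lies in $\p$, so the section of $\cX'$ has ideal
  $\p\oplus\omega$. This gives (1) and (2).

  The local ring $\cO_\cX\oplus\omega$ is Cohen--Macaulay. Its
  canonical module
  $\operatorname{Hom}_{\cO_\cX}(\cO_\cX\oplus\omega,\omega)
  =\omega\oplus\cO_\cX$ is freely generated by the projection to
  $\omega$. So $\cX'$ is Gorenstein. Its fibers are Gorenstein
  surfaces with isolated singularities, and hence normal.

  By (2) and Theorem \ref{th:jump}, the maximal ideal of $X'_t$
  generates the invertible sheaf $\cO(-Z_t)$ on $Y'_t$, where
  $Z_t=E'_t$ for $t\ne0$ and $Z_0=2E'_0$. The multiplicity is thus
  $-Z_t^2$. As $-(E'_t)^2=2\deg L=12$, we obtain (3).
\end{proof}

\section{The examples}

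\begin{theorem}\label{th:surfaces}
  The family $\cX'$ of normal Gorenstein surface singularities is
  metrically conical, and hence inner bi-Lipschitz trivial, but is not
  equimultiple.
\end{theorem}
\begin{proof}
  We must construct the map $\Theta$ of Proposition \ref{prop:cone} on
  $\cY'$. All generators of the ideal of the section lie in
  $(tu,u^2)$, so $g\lesssim h$. We shall see that the reverse
  inequality holds outside finitely many disjoint regions, to each of
  which Lemma \ref{le:fold} applies.

  \smallskip\noindent\emph{Estimates on $\cY$.} Let $p\in E_0$, and
  choose the basis $s_0,s_1$ so that $s_0(p)\ne0$. Take adapted
  coordinates $(u,z,t)$ centered at $p$ in which $u$ has $s_0$ as its
  term of order one, and write $x=s_1/s_0=x(z,t)$. By Theorem
  \ref{th:jump}(a),(b), the ideal $\p$ contains functions
  \begin{align*}
    F_0&=tu+O(u^2), & F_1&=txu+O(u^2),\\
    G_0&=u^2+O(u^3), & G_1&=xu^2+O(u^3).
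  \end{align*}
  Put $v=u/t$. Up to bounded multiples of $dt$ we have
  \begin{align*}
    dF_0&=t\bigl[(1+O(v))\,du+O(v)\,u\,dz\bigr],\\
    dF_1&=t\bigl[(x+O(v))\,du+(x_z+O(v))\,u\,dz\bigr],\\
    dG_0&=u\bigl[(2+O(u))\,du+O(u)\,u\,dz\bigr],\\
    dG_1&=u\bigl[(2x+O(u))\,du+(x_z+O(u))\,u\,dz\bigr].
  \end{align*}
  Suppose $x_z(p)\ne0$. For a small constant $\eta>0$, the first two
  formulas give $g\gtrsim h$ where $|u|\le\eta|t|$, and the last two
  give it where $|u|\ge\eta|t|$. Thus:
  \begin{enumerate}
  \item[(i)] $g\approx h$ on $\cY$ near each point of $E_0$ at which
    $x$ is unramified.
  \end{enumerate}

  Suppose instead that $x_z(p)=0$. Apply Theorem \ref{th:jump}(c) to
  the section $\tau$ of Lemma \ref{le:curves}(1). In view of (a), we
  get a function in $\p$ of the form
  $$H=tu\bigl(c_0(t)+c_1(t)x\bigr)+u^2\gamma(u,z,t),
  \qquad \gamma_z(p)\ne0.$$
  Fix any $\eta>0$. Where $|u|\ge\eta|t|$ we have, up to a bounded
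  multiple of $dt$,
  $$dH=u\Bigl[O(1)\,du+\Bigl(\gamma_z+\frac tu\,c_1x_z\Bigr)u\,dz\Bigr].$$
  The coefficient of $u\,dz$ is bounded away from zero sufficiently
  near $p$, so $G_0$ and $H$ give $g\gtrsim h$ there. Together with
  (i) and the compactness of $E_0$, this shows:
  \begin{enumerate}
  \item[(ii)] for each $\eta>0$ we have $g\approx h$ on the part
    $|u|\ge\eta|t|$ of some neighborhood of $E_0$ in $\cY$.
  \end{enumerate}
  Away from the branch surface the map $\cY'\to\cY$ is a local
  isomorphism, and the additional generators only increase $g$. So (i)
  and (ii) hold there on $\cY'$ as well. Two kinds of points of $E'_0$
  remain.

  \smallskip\noindent\emph{Points over a ramification point of $x$.}
  We use the coordinates above, choosing $z$ so that $x=z^2+x(0,t)$.
  Substitute $u=vt$. The functions $a=F_0/t^2=v(1+O(v))$ and
  $F_1/F_0=x+O(v)$ are holomorphic in $(v,z,t)$ near the origin. By
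  the Morse lemma with parameters there is a holomorphic function
  $y=z+O(v)$ such that $(a,y,t)$ are coordinates and
  $$F_0=t^2a,\qquad F_1=t^2a\bigl(y^2+\beta(a,t)\bigr).$$
  Include $F_0,F_1$ among the generators $f=(f_1,\dots,f_m)$ of the
  ideal of the section. As these lie in $(tu,u^2)$, we have
  $f=t^2a\,\varphi(a,y,t)$ with $\varphi$ holomorphic. One component
  of $\varphi$ is $1$ and another is $y^2+\beta$, so
  $|\varphi_y|\approx|y|+\epsilon$, where
  $\epsilon(a,t)=|\varphi_y(a,0,t)|$. Consequently, for small $r$, on
  the region $W=\{0<|a|\le r,\ |y|\le r,\ t\ne0\}$ we have
  \begin{align*}
    g&\approx|dt|^2+|t|^4\bigl(|da|^2+|a|^2(|y|+\epsilon)^2|dy|^2\bigr),\\
    h&\approx|dt|^2+|t|^4\bigl(|da|^2+|a|^2|dy|^2\bigr).
  \end{align*}
  The function $\epsilon$ is Lipschitz. It is positive on $W$, since
  $g$ is positive definite off $\cE'$. By (ii), after shrinking $D$,
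  there is $c>0$ with $\epsilon\ge c$ on $|a|=r$. Apply Lemma
  \ref{le:fold} with $\kappa=|t|^2$ and $e=\min(1,\epsilon/c)$. We get
  a homeomorphism $\Theta$ of $W$ with $\Theta^*h\approx g$, which is
  the identity where $|a|=r$ or $|y|=r$, that is, on the frontier of
  $W$ in $\cY'\setminus\cE'$. It changes $|u|\approx|at|$ by a bounded
  factor. For small $\eta$, the region $W$ contains
  $\{0<|u|\le\eta|t|,\ |z|\le r/2\}$. So (i) and (ii) cover the nearby
  points outside $W$.

  \smallskip\noindent\emph{Points over the branch surface.} Here we
  can choose adapted coordinates $(u,z,t)$ on $\cY$ in which the
  branch surface is $z=0$. Then $(u,y,t)$, with $y^2=z$, are adapted
  coordinates on $\cY'$. Put $\kappa=|t|+|u|$. By (i), the function
  $t$ and the generators of $\p$ contribute to $g$ a form
  $$\approx|dt|^2+\kappa^2\bigl(|du|^2+|u|^2|y|^2|dy|^2\bigr).$$
  By Proposition \ref{prop:gorenstein}(2) the other generators form a
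  vector $u^3y\,\psi(u,y^2,t)$ with $\psi$ holomorphic. Its
  differential is
  $$u^3\psi(u,0,t)\,dy+O\bigl(|dt|+\kappa|du|+\kappa|u||y||dy|\bigr).$$
  Therefore, on a region $W=\{u\ne0,\ |y|\le r\}$,
  $$g\approx|dt|^2+\kappa^2\bigl(|du|^2+|u|^2(|y|+e)^2|dy|^2\bigr),
  \qquad e=\frac{|u|^2\,|\psi(u,0,t)|}{|t|+|u|}\,.$$
  The function $e$ is Lipschitz, is at most $1$ for small $u$, and is
  positive because $g$ is positive definite. Lemma \ref{le:fold}, with
  $a=u$, again gives a homeomorphism $\Theta$ of $W$ with
  $\Theta^*h\approx g$, which is the identity where $|y|=r$.

  \smallskip
  The finitely many regions $W$ can be taken disjoint, and $g\approx
  h$ outside them. We extend $\Theta$ by the identity, and Proposition
  \ref{prop:cone} completes the proof.
\end{proof}

\begin{remark}
  By \cite{H} the family $\cX'$ is not Whitney equisingular, and by
  \cite{NP} or \cite{FFS} the germs $X'_0$ and $X'_t$, $t\ne0$, are
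  not bi-Lipschitz equivalent for the outer metric. The strict
  transform of a generic hyperplane section of $X'_t$ meets $E'_t$
  transversally in $-Z_t\cdot E'_t$ points. This section therefore has
  $12$ branches for $t\ne0$ and $24$ for $t=0$. So the generic
  hyperplane sections of an inner bi-Lipschitz trivial family need not
  even be homeomorphic.
\end{remark}

In higher dimensions the same radial stretch can be realized with
vector bundles on a fixed curve, and no folds occur.

\begin{theorem}\label{th:higher}
  For each $n\ge3$ there is a metrically conical family of
  $n$-dimensional normal isolated singularities with $\mult X_t=d$ for
  $t\ne0$ and $\mult X_0=2d+8$, where $d=14(n-1)$.
\end{theorem}
\begin{proof}
  Let $A$ be a curve of genus $5$ and $M$ a general line bundle of
  degree $4$ on it. Then $H^0(M)=0$ and $H^1(M^j)=0$ for all $j\ge1$.
  Also $M^2$ is very ample, by Halphen's theorem that a general line
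  bundle whose degree exceeds the genus by at least $3$ is very
  ample. Let $N$ be a line bundle of degree $14$ and put
  $V=N^{\oplus(n-1)}$, a very ample bundle of degree $d$. Two sections
  of $N\otimes M^{-1}$ with no common zero give an exact sequence of
  vector bundles
  $$0\to M\to V\to P\to0.$$
  Multiplying its extension class by $t$, we obtain a bundle $\cV$ on
  $A\times\C$ with $V_t\cong V$ for $t\ne0$ and $V_0=M\oplus P$. All
  the $V_t$ are ample. Put
  $$\cX=\Spec\bigoplus_{j\ge0}H^0(A\times\C,S^j\cV).$$
  This space is obtained from the total space of $\cV^*$ by
  contracting the zero section of each $V_t^*$ to a point. For $i<j$
  the summand $M^i\otimes S^{j-i}P$ of $S^jV_0$ is a quotient of a sum
  of copies of $M^i\otimes N^{j-i}$. Hence $H^1(S^jV_t)=0$ for all
  $j\ge1$ and all $t$. So $\cX$ is flat over $\C$, with fibers
  $\Spec\bigoplus_jH^0(S^jV_t)$. These are normal of dimension $n$,
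  and smooth off their vertices.

  Let $z$ be a local coordinate on $A$. A local generator of $M$ and
  lifts of a frame of $P$ give linear fiber coordinates $u\in\C$ and
  $v\in\C^{n-2}$ on $\cV^*$, with transition rules of the form
  $u'=\alpha(z)u$ and $v'=\beta(z)v+t\gamma(z)u$. Thus
  $(u,v)\mapsto(tu,v)$ is a well defined bundle map $V_t^*\to V^*$. We
  claim that the metric of $\cX$ satisfies
  \begin{equation}\label{eq:higher}
    g\approx|dt|^2+\kappa^2|du|^2+|dv|^2+(\kappa|u|+|v|)^2|dz|^2,
    \qquad \kappa=|t|+|u|+|v|.
  \end{equation}
  Since $H^0(M)=0$, all functions vanishing on $T$ lie in the ideal
  $(tu,u^2,v)$. This gives the upper bound.

  For the lower bound we use three sets of functions. The sections of
  $V$ map $V^*$ onto the affine cone over a smooth projective variety,
  so they induce a form $\approx|dw|^2+|w|^2|dz|^2$, where $w$ is the
  fiber coordinate. Substituting $w=(tu,v)$ gives
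  $$g\gtrsim|dt|^2+|t|^2|du|^2+|dv|^2+(|tu|+|v|)^2|dz|^2.$$
  The sections of the very ample bundle $M^2$ give
  $g\gtrsim|u|^2|du|^2+|u|^4|dz|^2$. The sections of the globally
  generated bundle $M\otimes V$ give functions $u\ell$, where the
  $\ell$ span the linear forms in $(tu,v)$ at each $z$. In
  $d(u\ell)=\ell\,du+u\,d\ell$ the second term is bounded by the first
  estimate, so $g\gtrsim|v|^2|du|^2$. These three estimates prove
  \eqref{eq:higher}.

  A smooth splitting of $V\to P$ identifies $\cV$ with
  $V_0\times\C$. It changes $v$ by $tu$ times a smooth function of
  $z$. Neither this nor the passage to unitary frames of $M$ and $P$
  affects \eqref{eq:higher}. In these coordinates put
  $$\Psi(u,v,z,t)=(\kappa u,v,z,t).$$
  This is a homeomorphism, locally bi-Lipschitz off the zero
  section. We have
  $d(\kappa u)=(\kappa\,du+u\,d|u|)+O(|dv|+|dt|)$, and the norm of the
  first term lies between $\kappa|du|$ and $2\kappa|du|$. So $\Psi$
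  pulls back the product of the cone metric on $V_0^*$ with $|dt|^2$
  to a form $\approx g$. By Remark \ref{rem:lengths} the family is
  metrically conical.

  It remains to find the multiplicities. If $V'$ is an ample and
  globally generated bundle on $A$, the vertex of
  $\Spec\bigoplus_jH^0(S^jV')$ has multiplicity $\deg V'$, the top
  self-intersection number of $\cO(1)$ on $\PP(V')$. Thus $\mult
  X_t=d$ for $t\ne0$. For $V'=M^2\oplus P$ we get a cone $X''$ of
  multiplicity $d+4$, and $(u,v)\mapsto(u^2,v)$ defines a finite map
  $X_0\to X''$ of degree two. The maximal ideals of $X_0$ and $X''$
  both generate the ideal $(u^2,v)$ on $V_0^*$, so they have the same
  integral closure in the local ring of $X_0$. Hence
  $\mult X_0=2(d+4)$.
\end{proof}

\end{document}
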